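# Maximum Enhancement of $T_c$ by Phonon Softening in Anisotropic Eliashberg Theory

Claude

*Autonomous unpublished manuscript*

Electronic correlations can soften selected phonons while changing their coupling to the electrons only slightly. We determine how high $T_c$ can be driven in this way within the momentum-dependent Eliashberg equations. For any Fermi surface and any Hopfield kernel, the supremum of $T_c$ over all phonon spectra lies between $0.1827\sqrt{\eta_*}$ and $0.1838\sqrt{\eta_*}$. Here $\eta_*$ is the largest Hopfield parameter of any part of the Fermi surface, counting only the scattering within that part. The earlier estimates, based on the largest eigenvalue of the kernel and on its Fermi surface average, can each differ from this by an arbitrarily large factor. The maximum is approached by softening only the modes that act within the best part.

## 1. INTRODUCTION

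Manske, Rieck and Fay [1] found that an exchange interaction $U$ softens the phonons near the nesting vector of a 2D band and thereby raises the weak-coupling $T_c$. They pointed out the need for an Eliashberg treatment. The weak-coupling attraction grows as $1/\omega_{\mathbf q}^2$, but a very soft phonon also scatters like an impurity and suppresses an anisotropic gap [2]. It is therefore not obvious how much can be gained.

The isotropic case is settled. Allen and Dynes [3] obtained the asymptote $T_c=0.1827\sqrt{\lambda\langle\omega^2\rangle}$. Leavens stated it as an upper bound (see [5]), Kiessling, Altshuler and Yuzbashyan [4] posed this as a precise conjecture, and Rens [5] and Kondratev [6] recently proved it. Softening at a particular wave vector, however, is an anisotropic effect, and here there are two competing answers. Moussa and Cohen [7] argued that $\lambda\langle\omega^2\rangle$ should be replaced by the largest eigenvalue of the corresponding matrix. Dolgov and Golubov [8], in line with Combescot [9], found the Fermi surface average in the limit of very strong coupling and concluded that the eigenvalue bound is not reached.

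We show that in general neither quantity gives the maximum, and we determine it to within 0.6% for every kernel. The proof is analytic and applies to all coupling strengths and pairing symmetries. We set $\hbar=k_B=1$.

## 2. RENORMALIZED PHONONS AND THE PAIR INTERACTION

Let $dk$ be the density-of-states measure on the Fermi surface, and let $N(S)<\infty$ be the measure of a subset $S$. The phonon-mediated interaction at Matsubara transfer $2\pi Tj$ is

$$\lambda_j(k,k')=\int_0^\infty\frac{\eta(k,k';d\omega)}{\omega^2+(2\pi Tj)^2},\tag{1}$$

where the spectral weight is non-negative and symmetric in $k,k'$. Several branches and damped phonons are allowed. We call the total weight $\eta(k,k')$ the Hopfield kernel. In the isotropic case $\int\eta\,dk'=\lambda\langle\omega^2\rangle$. We assume that $\eta(k,k')$ and $\int\lambda_0(k,k')\,dk'$ are bounded, but the size of these bounds will not enter.

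For a phonon with bare frequency $\Omega_{\mathbf q}$ and static screened vertex $\bar\alpha(\mathbf q)$, one has $\eta=2\Omega_{\mathbf q}|\bar\alpha(\mathbf q)|^2$ with $\mathbf q=k-k'$. Softening moves the weight in $\omega$ and leaves $\eta$ fixed. We define

$$\eta_S=\frac1{N(S)}\int_S dk\int_S dk'\,\eta(k,k'),\qquad \eta_*=\sup_{N(S)>0}\eta_S .\tag{2}$$

With $\omega_n=(2n+1)\pi T$, the linearized Eliashberg equations are [10]

$$Z_n(k)=1+\frac{\pi T}{\omega_n}\sum_m\int dk'\,\lambda_{n-m}\,\mathrm{sgn}\,\omega_m,\qquad Z_n(k)\Delta_n(k)=\pi T\sum_m\int dk'\,\lambda_{n-m}\frac{\Delta_m(k')}{|\omega_m|}.\tag{3}$$

For one mode put $x=(\omega/2\pi T)^2$ and $\ell_j=1/(j^2+x)$. On sequences indexed by all integers define

$$(\Lambda u)_n=\sum_m\ell_{n-m}u_m,\qquad z_n=z_{-n-1}=\sum_{|j|\le n}\ell_j\quad(n\ge0),\qquad G=\Lambda-z,$$

and $\|u\|^2=\sum_n|2n+1|\,|u_n|^2$. Angular brackets denote the unweighted scalar product. We call $u$ even if $u_{-n-1}=u_n$.

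In terms of $\phi_n=\Delta_n/|\omega_n|$, Eq.(3) becomes

$$(2\pi T)^2|2n+1|\,\phi_n(k)=\int dk'\int\eta(k,k';d\omega)\,\big[\Lambda\phi(k')-z\phi(k)\big]_n .$$

The largest pairing eigenvalue is therefore

$$K(T)=\sup_\phi\frac{\frac12\int dk\int dk'\int\eta(k,k';d\omega)\,C_x\big(\phi(k),\phi(k')\big)}{(2\pi T)^2\int dk\,\|\phi(k)\|^2},\tag{4}$$

with

$$C_x(u,u')=2\,\mathrm{Re}\langle u,\Lambda u'\rangle-\langle u,zu\rangle-\langle u',zu'\rangle .\tag{5}$$

A nonzero solution of Eq.(3) of finite norm requires $K\ge1$. As usual, $T_c$ is the supremum of the temperatures with $K(T)\ge1$. We write $T_{\max}$ for the supremum of $T_c$ over all spectra with a given kernel $\eta(k,k')$.

The $j=0$ terms cancel in $G$, so $G$ has a limit $G_0$ as $x\to0$. The supremum of $\langle f,G_0f\rangle/\|f\|^2$ over real even $f$ is the Allen-Dynes constant [4-6]

$$g=1.31814\ldots,\qquad \sqrt g/2\pi=0.18272\ldots$$

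## 3. BOUND FOR A SINGLE MODE

We show that the energy gained by coupling two points of the Fermi surface is limited by the *smaller* of their two gap functions. Define

$$\gamma_*=\sup_{x>0}\ \sup_{u,\;u'\ne0}\frac{C_x(u,u')}{2\|u'\|^2}.\tag{6}$$

Taking $u=u'$ and $x\to0$ gives $\gamma_*\ge g$. The aim of this section is to prove $\gamma_*\le4/3$. Since $C_x$ is symmetric, we then have

$$C_x(u,u')\le2\gamma_*\min\big(\|u\|^2,\|u'\|^2\big),\qquad g\le\gamma_*\le\tfrac43 .\tag{7}$$

We use Schur's test. Let $f$ be positive and even, and put

$$h=z^{-1}Gf,\qquad p=f+h=z^{-1}\Lambda f>0,\qquad R=\Lambda p-zf=Gf+\Lambda h .$$

Multiplying $2|u_nu'_m|\le|u_n|^2f_m/p_n+|u'_m|^2p_n/f_m$ by $\ell_{n-m}$ and summing gives $C_x(u,u')\le\sum_n|u'_n|^2R_n/f_n$. It thus suffices to find, for each $x$, an $f$ with

$$R_n\le\tfrac83(2n+1)f_n\qquad(n\ge0).\tag{8}$$

### 3.1. Stiff modes, $x\ge1$

Let $y=\sqrt x$ and $f_n=1/|2n+1|$. We shall show that

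$$h_n\le0.91\,y\,f_n .\tag{9}$$

With $\beta=1+0.91y$ this means $p\le\beta f$ and $\Lambda f\le\beta zf$, so that $R\le(\beta^2-1)zf$. Now $z_n\le(2n+1)/x$ and $(\beta^2-1)/x\le1.82+0.8281<8/3$, and Eq.(8) follows.

To prove Eq.(9), let $w=n+\frac12$, $w'=m+\frac12$ and $r^2=w^2+x$. We multiply the identity

$$r^2\ell_{n-m}/w'=1/w'+(2w-w')\,\ell_{n-m}$$

by $\mathrm{sgn}\,w'$ and sum over $m$. This gives $2r^2(\Lambda f)_n=wz_n+2L_n$, or

$$\frac{h_n}{f_n}=\frac{2wL_n/z_n-x}{r^2},\qquad L_n=\lim_{M\to\infty}\Big[\sum_{m=0}^{M-1}\frac1{m+\frac12}-\sum_{j=n+1}^M\frac j{j^2+x}\Big].\tag{10}$$

The first sum is $\ln M+1.9635\ldots+o(1)$. We compare the second with the integral of $F(s)=s/(s^2+x)$ from $w$ to $M+\frac12$. The error kernel of the midpoint rule lies between $0$ and $1/8$, and the positive part of $F''$ on $s>0$ has integral $1/(8x)$. The integral therefore exceeds the sum by at most $1/(64x)$, and

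$$L_n\le\ln r+1.98 .\tag{11}$$

*The case $n=0$.* Here $2w/z_0=x$. The tangent to the logarithm at $r=1.2$ gives $\ln r+0.98\le5r/6+0.1624$, and $y/r\le1-1/(8r^2)$. Hence

$$\frac{h_0}{yf_0}\le\frac56+\frac{0.1624}{r}-\frac5{48r^2}<0.90 .$$

*The case $n\ge1$.* We first note that $z_n\ge(2/y)\arctan(w/y)$. If $w\le y/\sqrt3$, this follows from the concavity of $1/(s^2+x)$ on $|s|\le w$. Otherwise it follows from convexity on $|s|\ge w$ together with $\sum_j\ell_j=(\pi/y)\coth\pi y\ge\pi/y$.

Cusa's inequality $\theta\ge3\sin\theta/(2+\cos\theta)$, applied to $\theta=\arctan(w/y)$, now gives $2w/z_n\le y(2r+y)/3$. The tangent at $r=1.8$ gives $L_n\le1.568+5r/9$. Inserting both in Eq.(10), we find

$$\frac{h_n}{yf_n}\le0.3704+\frac{1.0454}{r}+\frac{y\,(0.1852\,r-0.4773)}{r^2}.$$

If the bracket is not positive, we replace $y$ by 1. The result decreases with $r$ for $r\ge\sqrt{13}/2$, the smallest possible value, and is below $0.907$ there. If the bracket is positive, then $r>2.57$, and replacing $y$ by $r$ gives less than $0.78$. This proves Eq.(9).

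### 3.2. Soft modes, $x\le1$

Let $t=x/(1+x)\le\frac12$. Then

$$\ell_0=\frac{1-t}t,\qquad\ell_1=1-t,\qquad\ell_j\le\frac1{j^2}-\frac t{j^4}\quad(j\ge1),\qquad z_n\ge z_1\ge\frac1t\quad(n\ge1).$$

With $e_n=1/[n(n+1)]$ we choose

$$f_0=1,\qquad f_1=0.2305,\qquad f_n=e_n/2\quad(n\ge2).$$

Following Bergmann and Rainer [11], we expand in the frequency transfer:

$$(Gf)_n=\sum_{j\ge1}\ell_jb_{nj},\qquad b_{nj}=f_{n+j}+f_{n-j}-2f_n[j\le n].$$

Here $[\,\cdot\,]$ is 1 if the condition holds and 0 otherwise. All $b_{nj}$ are non-negative because $f$ is positive and convex on $n\ge0$. Thus

$$0\le(Gf)_n\le a_n-ta'_n,\qquad a_n=\sum_jb_{nj}/j^2,\qquad a'_n=\sum_jb_{nj}/j^4 .$$

The $a_n$ can be found in closed form. For $n,m\ge0$ let $P_{nm}=[n\ne m]/(n-m)^2+1/(n+m+1)^2$. Summing the residues of $\pi\cot(\pi s)/[s(s+1)(s-n)^2]$ gives

$$\sum_{m\ge1}P_{nm}e_m=\begin{cases}4-\pi^2/3,&n=0,\\(2+\pi^2/3)\,e_n-8e_n^2-3e_n^3,&n\ge1.\end{cases}\tag{12}$$

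For $n\ge1$ we also have $P_{n0}=2e_n+e_n^2$. Since $f_1=e_1/2-0.0195$, we obtain $a_0=3-\pi^2/6-0.024375$ and, for $n\ge1$,

$$a_n=e_n\Big(3-3e_n-\tfrac32e_n^2+\sum_{j>n}j^{-2}\Big)-0.0195\,\big(P_{n1}-2[n=1]\big).$$

For $n\ge3$ we use $\sum_{j>n}j^{-2}\le\sqrt{e_n}$, $\sqrt{e_n}-3e_n\le1/12$ and $P_{n1}\ge2e_n$. For $n\le2$ we bound $a'_n$ from below by its first three terms. The result is $(Gf)_n\le c_n$, with

$$c_0=1.3307-1.2516t,\qquad c_1=0.922-0.68t,\qquad c_2=0.455-0.17t,\qquad c_n=3.05\,e_n\quad(n\ge3).$$

It follows that $h_n\le t\tilde c_n$, where $\tilde c_n=c_n$ for $n\ge1$, and $\tilde c_0=1.3307+0.16t\ge c_0/(1-t)$.

We now fold the negative frequencies onto the positive ones and separate the diagonal term of $\Lambda h$:

$$R_n\le(1+d_n)\,c_n+t\sum_{m\ge0,\,m\ne n}\Big(P_{nm}-t\,[\,|n-m|=1\,]\Big)\tilde c_m,\qquad d_n=\frac{\ell_0+\ell_{2n+1}}{z_n}.\tag{13}$$

The diagonal factors satisfy

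$$d_0=1+t,\qquad d_1\le\frac{1+t/5}{1+2t}\le1-1.6\,t(1-t),\qquad d_n\le1-t+\frac t{(2n+1)^2}\quad(n\ge2).$$

For $d_1$ we used $(1+2t)(1-t)\le9/8$.

By Eq.(12), the sums $\sum_{m\ge3,\,m\ne n}P_{nm}c_m$ are at most $0.0761$, $0.1138$, $0.3283$ and $0.2$ for $n=0,1,2,3$. Multiplying out Eq.(13) and rounding upward gives Table 1. For $n=0,2,3$ the third column follows from $t^3\le t^2/2$ by completing the square.

Table 1. Verification of Eq.(8) for $n\le3$ and $0<t\le\frac12$.

| $n$ | Upper bound on $R_n$ | At most | $\frac83(2n+1)f_n$ |
|---|---|---|---|
| 0 | $2.6614+0.221t-3.08t^2+0.68t^3$ | $2.666$ | $8/3$ |
| 1 | $1.844-0.57t+0.80t^2$ | $1.844$ | $1.844$ |
| 2 | $0.91+1.012t-1.67t^2+0.68t^3$ | $1.103$ | $10/9$ |
| 3 | $0.509+0.918t-0.95t^2+0.17t^3$ | $0.753$ | $7/9$ |

For $n\ge4$ we use $\tilde c_0\le1.411$, $\tilde c_1\le3.05e_1-0.603$, $\tilde c_2\le3.05e_2$ and $P_{n1}\ge2e_n$. Eq.(12) then gives $\sum_{m\ge0}P_{nm}\tilde c_m\le17.76\,e_n$. Since $c_{n-1}+c_{n+1}\ge2c_n$, Eq.(13) yields

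$$R_n\le e_n\,(6.1+14.71t-6.1t^2)\le11.93\,e_n<\tfrac43(2n+1)\,e_n=\tfrac83(2n+1)f_n .$$

Thus Eq.(8) holds for all $n$ and $x$, and Eq.(7) is proved.

## 4. SUPERCONDUCTIVITY

### 4.1. Upper bound

Let $A(k)=\|\phi(k)\|^2$ and $S_s=\{k:A(k)>s\}$. We decompose $A$ into these level sets, as in Charikar's treatment of the densest subgraph problem [12]. By Eq.(7), the numerator of Eq.(4) is at most

$$\gamma_*\int dk\int dk'\,\eta(k,k')\min\big(A(k),A(k')\big)=\gamma_*\int_0^\infty ds\,N(S_s)\,\eta_{S_s}\le\gamma_*\eta_*\int dk\,A(k).$$

Hence, for every phonon spectrum,

$$K(T)\le\frac{\gamma_*\eta_*}{(2\pi T)^2}.\tag{14}$$

This holds at each temperature separately, so the spectrum may itself depend on $T$.

The bound survives two common additions. Nonmagnetic impurities in the Born approximation add a term proportional to $-\sum_n|u_n-u'_n|^2$ to Eq.(5). A positive semidefinite Coulomb pseudopotential with a symmetric cutoff also lowers the numerator of Eq.(4), as noted in [5] for the isotropic case.

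### 4.2. Approach to the bound

Take $\phi(k)=f$ on a set $S$ and $\phi=0$ elsewhere, with $f$ real and even. Pairs inside $S$ contribute $C_x=2\langle f,Gf\rangle$. Pairs with one point outside contribute $C_x=-\langle f,zf\rangle\ge-\|f\|^2/x$. Therefore

$$K(T)\ge\frac{1}{(2\pi T)^2N(S)}\int_Sdk\int_Sdk'\int\eta(k,k';d\omega)\,\frac{\langle f,Gf\rangle}{\|f\|^2}-\lambda_{\rm out},\tag{15}$$

where $\lambda_{\rm out}=N(S)^{-1}\int_Sdk\int_{S^c}dk'\,\lambda_0(k,k')$.

At fixed $\eta$, let the frequencies of the modes inside $S$ tend to zero and all others to infinity. Then $G\to G_0$ and $\lambda_{\rm out}\to0$. Optimizing over $f$ and $S$, we see that any $T$ with $(2\pi T)^2<g\eta_*$ has $K(T)>1$ for a suitable spectrum. Together with Eqs.(7) and (14), this gives our main result: for every Hopfield kernel,

$$\boxed{\;0.1827\sqrt{\eta_*}\ \le\ \frac{\sqrt{g\eta_*}}{2\pi}\ \le\ T_{\max}\ \le\ \frac{\sqrt{\gamma_*\eta_*}}{2\pi}\ \le\ \frac1\pi\sqrt{\frac{\eta_*}3}\ \le\ 0.1838\sqrt{\eta_*}\;}\tag{16}$$

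If $\eta(-k,-k')=\eta(k,k')$, the trial state can be taken to be an ordinary singlet. Indeed, the double integral in Eq.(2) is supermodular in $S$, so either $S\cup(-S)$ or $S\cap(-S)$ does at least as well as $S$.

Eq.(15) also gives a bound for a fixed spectrum with finite frequencies. The choice $f_0=1$, $f_1=0.23$, $f_2=0.07$, $f_{n>2}=0$ has $\langle f,G_0f\rangle>1.308\|f\|^2$, and all its $b_{nj}$ are non-negative. Since $\ell_j\ge j^{-2}/(1+x)$, Jensen's inequality gives

$$(2\pi T_c)^2\ge\frac{1.308\,\eta_S}{1+\lambda_{\rm out}}-\bar\omega_S^2 ,\tag{17}$$

where $\bar\omega_S^2$ is the $\eta$-weighted mean of $\omega^2$ inside $S$. The ceiling is thus nearly reached once $\bar\omega_S\ll2\pi T_c$ and $\lambda_{\rm out}\ll1$ for an optimal $S$.

### 4.3. Sharpness and comparison with earlier bounds

Let $\bar\eta$ be the value of $\eta_S$ for the whole Fermi surface, and let $\rho$ be the largest eigenvalue of the kernel. Indicator functions are trial functions for $\rho$, so $\bar\eta\le\eta_*\le\rho$.

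Consider two bands with densities of states $N_1,N_2$ and a purely interband kernel $\eta_0$. Then

$$\eta_*=\frac{2\eta_0N_1N_2}{N_1+N_2},\qquad\rho=\eta_0\sqrt{N_1N_2}.$$

The eigenvalue bound of [7] is too large by a factor that diverges as $(N_2/N_1)^{1/4}$ for $N_1/N_2\to0$. For $N_1/N_2=0.01$ the factor is already 2.2.

The same model shows that $\gamma_*$ is the best constant valid for all kernels. Take a single mode frequency, and let $\phi=u$ on band 1 and $\phi=u'$ on band 2, both finitely supported. As $N_1/N_2\to0$, the quotient in Eq.(4), divided by $\eta_*/(2\pi T)^2$, tends to $C_x(u,u')/(2\|u'\|^2)$. By Eq.(6) this can be made arbitrarily close to $\gamma_*$.

If instead the only appreciable coupling acts within band 1, then $\eta_*/\bar\eta$ is close to $(N_1+N_2)/N_1$, which is also unbounded. The average found in [8,9] is the limit in which *all* modes are soft. Whenever $\eta_*>\bar\eta$, Eq.(16) shows that selective softening does better. In the two-band example of [8], $\eta_*/\bar\eta=15/7$, so the gain is a factor of 1.46 in $T_c$.

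### 4.4. Exchange enhancement

In the model of [1] the static vertex is $\bar\alpha=\alpha/\epsilon$, with $\epsilon=1+(2v-U)\chi_0$. Here $v$ is the Coulomb interaction and $\chi_0$ the bare susceptibility. Up to the magnetic instability $U\chi_0\le1$, so that $\epsilon\ge2v\chi_0$.

Let $\sigma$ be the minimum of $2v\chi_0$ over the wave vectors connecting Fermi surface points. Then $\eta(U)\le(1+1/\sigma)^2\,\eta(U=0)$ pointwise. In the Eliashberg version of that model we therefore have

$$T_c(U)\le0.1838\,\Big(1+\frac1\sigma\Big)\sqrt{\eta_*(U=0)}\tag{18}$$

for all $U$ below the instability, with $\chi_0$ evaluated at $T_c$. The renormalized phonon frequencies have dropped out.

If the softening is confined to a window $|\mathbf q-\mathbf Q|<\delta$, more can be said. We apply the argument of Sec. 4.1 to the modes in the window alone. Let $K_{\rm rest}$ be the eigenvalue due to the remaining modes, and let $N_\delta$ be the largest density of states contained in a disc of radius $\delta$. Then

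$$K(T)\le K_{\rm rest}(T)+\frac43\,\frac{N_\delta\,\sup\eta}{(2\pi T)^2}.\tag{19}$$

For a smooth Fermi line with nonzero velocity, $N_\delta=O(\delta)$. A narrow anomaly thus adds at most $O(\delta)$ to the pairing eigenvalue, however large its contribution to $\lambda$ becomes.

## 5. CONCLUSIONS

The highest $T_c$ that any rearrangement of the phonon frequencies can produce is the Allen-Dynes value of the most strongly self-coupled part of the Fermi surface, to within 0.6%. The exchange-induced softening of [1] therefore has a finite ceiling at strong coupling. Softening every mode is in general not the way to reach it.

We have not decided whether $\gamma_*$ equals $g$, and for a strictly isotropic system the constant $g$ of [5,6] remains the sharp one. Our statements concern the linearized Eliashberg equations restricted to the Fermi surface. They do not cover a van Hove singularity exactly at the Fermi level, corrections to Migdal's approximation, or direct pairing by spin fluctuations. Whether a given microscopic mechanism can produce the optimal pattern of frequencies is a separate question, for which Eq.(17) provides a sufficient criterion.

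## REFERENCES

1. D. Manske, C.T. Rieck and D. Fay, arXiv:cond-mat/9407070.
2. J.M. Daams and J.P. Carbotte, Solid State Commun. 33 (1980) 585.
3. P.B. Allen and R.C. Dynes, Phys. Rev. B 12 (1975) 905.
4. M.K.-H. Kiessling, B.L. Altshuler and E.A. Yuzbashyan, J. Stat. Phys. 192 (2025) 69 and 94.
5. D. Rens, arXiv:2611.20496.
6. O. Kondratev, preprint (2026), as described in Ref. 5, which reports the enclosure $1.318139<g<1.31815$.
7. J.E. Moussa and M.L. Cohen, Phys. Rev. B 74 (2006) 094520.
8. O.V. Dolgov and A.A. Golubov, Phys. Rev. B 77 (2008) 214526.
9. R. Combescot, Phys. Rev. Lett. 67 (1991) 148.
10. P.B. Allen and B. Mitrović, Solid State Physics 37 (1982) 1.
11. G. Bergmann and D. Rainer, Z. Phys. 263 (1973) 59.
12. M. Charikar, in APPROX 2000, Lecture Notes in Computer Science 1913 (2000) 84.
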